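\documentclass[titlepage,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newtheorem{thm}{}[section]

\title{A note on odd cycles in out-neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $N$-vertex graph and let $T$ be a tournament on $V(G)$, such that every out-neighbourhood of $T$ induces a bipartite
subgraph of $G$. How large can the chromatic number of $G$ be? It is $O(\log N)$. Gir\~ao, Hendrey, Illingworth, Lehner, Michel,
Savery and Steiner gave examples in which it has order $\sqrt{\log N}$, and conjectured that it is always $o(\log N)$.
We give examples in which it has order at least $\log N/(\log\log N)^2$, and so the answer is $(\log N)^{1-o(1)}$.
This does not decide their conjecture, but it shows that the upper bound cannot be improved by a factor of order more than $(\log\log N)^2$.
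\end{abstract}

\section{Introduction}

In 2016, Scott and Seymour~\cite{barbados} proposed the following. (We write $N^+(v)$ for the set of out-neighbours of $v$ in $T$,
and $\chi$ for chromatic number. Logarithms are to base two.)

\begin{thm}\label{SSconj}
{\bf False conjecture: }For every integer $k\ge 1$, if $G$ is a graph and $T$ is a tournament on $V(G)$ such that
$\chi(G[N^+(v)])\le k$ for every vertex $v$, then $\chi(G)$ is bounded in terms of $k$.
\end{thm}

The corresponding statement for the chromatic number of $T$ itself is a theorem of Harutyunyan, Le, Thomass\'e and Wu~\cite{HLTW}.
But Gir\~ao, Hendrey, Illingworth, Lehner, Michel, Savery and Steiner~\cite{girao} showed that \ref{SSconj} holds only for $k=1$,
and they raised the problem of how badly it fails.

Let $f(N)$ be the maximum of $\chi(G)$, over all $N$-vertex graphs $G$ for which there is a tournament on $V(G)$ such that
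$G[N^+(v)]$ is bipartite for every vertex $v$. A tournament with $N\ge 2$ vertices is covered by at most $\lceil\log N\rceil$
of the sets $\{v\}\cup N^+(v)$, chosen greedily, and so
$$f(N)\le 3\lceil \log N\rceil.$$
The examples of~\cite{girao} with chromatic number $t$ have $2^{\Theta(t^2)}$ vertices. They give $f(N)=\Omega(\sqrt{\log N})$, which as far as we
know is the best previous lower bound. The same paper ends with:

\begin{thm}\label{Gconj}
{\bf Conjecture: }$f(N)=o(\log N)$.
\end{thm}

Thus the power of $\log N$ in $f(N)$ was known only to lie between $1/2$ and $1$. We show that it is $1$.

\begin{thm}\label{mainthm}
There exists $c>0$ such that for every integer $N\ge 4$, there is an $N$-vertex triangle-free graph $G$ with
$$\chi(G)\ge \frac{c\log N}{(\log\log N)^2},$$
and a tournament on $V(G)$, such that $G[N^+(v)]$ is bipartite for every vertex $v$.
\end{thm}

Consequently $f(N)=(\log N)^{1-o(1)}$, and the same holds with ``bipartite'' replaced by ``$k$-colourable'', for every fixed $k\ge 2$.
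We have not been able to prove or disprove \ref{Gconj} itself; what is left of it is the factor $(\log\log N)^2$.

Our construction builds on that of~\cite{girao}, which can be described as follows. The graph has large chromatic number $t$ for a topological reason,
and has many ``walls'', sets of vertices whose deletion leaves it bipartite, with each vertex in only $O(t)$ of them. Each vertex $x$ chooses
a wall, and is to have no out-neighbour in it. This can be arranged unless two vertices each lie in the wall chosen by the other. In~\cite{girao} such conflicts are
prevented by means of a tournament on the set of walls with domination number about $t$, and that requires exponentially many walls.

We use only $O(t^3)$ walls, and allow conflicts. By taking a product with a sparse random graph, we arrange that the vertices in conflict with $x$
project to a forest with small components. A path through such vertices might still cross the wall of $x$; so we make the walls thick, and
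resolve the conflicts by a rule that stops every such path before it gets across.

Section 2 contains the proof of \ref{mainthm}, and Section 3 contains two variations and a remark on \ref{Gconj}.

\section{The proof}

We need four lemmas. The first provides the sparse graph, and is proved by the deletion method of Erd\H{o}s~\cite{erdos}.
We write $[L]$ for $\{1,\ldots,L\}$, and $|H|$ for the number of vertices of $H$. Say a non-null graph $H$ is {\em $t$-joined} if for all $X,Y\subseteq V(H)$
(not necessarily disjoint) with $|X|,|Y|\ge |H|/t$, some edge has one end in $X$ and the other in $Y$.

\begin{thm}\label{sparse}
Let $t\ge 2$ be an integer, and let $s=2t+2$, $L=256st^2$, $n=8L^s$ and $h=\lceil\log\log n\rceil$.
Then there is a $t$-joined graph $H$ with $|H|\le n$, and a map $\ell:V(H)\rightarrow [L]$, such that
for every $Z\subseteq [L]$ with $|Z|\le s$, the graph $H[\ell^{-1}(Z)]$ is a forest whose components all have fewer than $2^h$ vertices.
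\end{thm}
\Proof
Take $n$ vertices, and give them labels $\ell(v)\in [L]$, using each label $n/L$ times. Join each pair independently with probability
$\rho=32t^2/n$. Note that $4t$ divides $n$. The probability that there are two disjoint sets of size $n/(4t)$ with no edge between them is at most
$$3^n\exp\left(-\rho n^2/(16t^2)\right)=(3/e^2)^n<1/2.$$

Let $k=2^h$; thus $k\ge \log n\ge 3$. Call a subgraph {\em bad} if it is a cycle or a $k$-vertex tree, and its vertices have at most $s$ different labels.
Fix $Z\subseteq [L]$ with $|Z|=s$, and let $m=|\ell^{-1}(Z)|=sn/L$; so $\rho m=1/8$. The expected number of cycles within $\ell^{-1}(Z)$ is at most
$\sum_{j\ge 3}8^{-j}<1$. By Cayley's formula, the expected number of $k$-vertex trees within $\ell^{-1}(Z)$ is
$$\binom{m}{k}k^{k-2}\rho^{k-1}\le \frac{8m}{k^2}\left(\frac{e}{8}\right)^k\le n2^{-k}\le 1.$$
Hence the expected number of bad subgraphs is at most $2L^s=n/4$, and with probability at least $1/2$ there are at most $n/2$ of them.

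So we may choose the graph such that every two disjoint sets of size $n/(4t)$ are joined by an edge, and there are at most $n/2$ bad subgraphs.
Let $H$ be obtained by deleting a vertex of each bad subgraph. Then $H$ has no bad subgraph, which gives the assertion about $H[\ell^{-1}(Z)]$.
If $X,Y\subseteq V(H)$ have size at least $|H|/t\ge n/(2t)$, then they have disjoint subsets of size $n/(4t)$; and so $H$ is $t$-joined.
This proves \ref{sparse}.~\bbox

For $z\in\mathbb{R}^d$, let $\|z\|=\max_j|z_j|$. For integers $d,R\ge 1$, let $B(d,R)$ be the graph with vertex set
$\{p\in \mathbb{Z}^d:\|p\|=R\}$, in which $p,q$ are adjacent if $\|p+q\|\le 1$. This is a discrete form of the Borsuk graph of Erd\H{o}s and Hajnal~\cite{EH}.
The {\em product} $B\times H$ of graphs $B,H$ has vertex set $V(B)\times V(H)$, and $(p,u),(q,v)$ are adjacent if $pq\in E(B)$ and $uv\in E(H)$.

We will use the Borsuk--Ulam theorem, that every continuous map from the sphere $S^t$ to $\mathbb{R}^t$ takes the same value at some two antipodal points.
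(For its use in colouring see~\cite{lovasz, matousek}, and for products see~\cite{SZ}.) Here we apply it to the densities of the colours in the copies of $H$.

\begin{thm}\label{product}
Let $t,R\ge 1$ be integers, and let $H$ be $t$-joined. Then $\chi(B(t+1,R)\times H)>t$.
\end{thm}
\Proof
Let $d=t+1$ and $B=B(d,R)$, and suppose that $\kappa:V(B\times H)\rightarrow [t]$ is a proper colouring. For $p\in V(B)$ and $i\in [t]$, let
$X_i(p)=\{u\in V(H):\kappa(p,u)=i\}$. Let $S=\{z\in\mathbb{R}^d:\|z\|=R\}$, and for $z\in S$ and $p\in\mathbb{Z}^d$ define
$$\lambda_p(z)=\prod_{j=1}^d\max(0,1-|p_j-z_j|).$$
Then $\sum_{p\in\mathbb{Z}^d}\lambda_p(z)=1$. If $\lambda_p(z)>0$, then $p_j\in\{\lfloor z_j\rfloor,\lceil z_j\rceil\}$ for each $j$, and in particular $p\in V(B)$.
Thus the functions
$$\phi_i(z)=\sum_{p\in V(B)}\lambda_p(z)|X_i(p)|\qquad (i\in [t])$$
are continuous on $S$, and their sum is $|H|$.

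Radial projection is a homeomorphism from $S$ to $S^t$ that preserves antipodal pairs; so there exists $z\in S$ with $\phi_i(z)=\phi_i(-z)$ for all $i\in[t]$.
Choose $i$ such that this common value is at least $|H|/t$. Then there exist $p,q\in V(B)$ with $\lambda_p(z),\lambda_q(-z)>0$ and
$|X_i(p)|,|X_i(q)|\ge |H|/t$. For each $j$, both $p_j$ and $-q_j$ belong to $\{\lfloor z_j\rfloor,\lceil z_j\rceil\}$, and so $pq\in E(B)$.
Since $H$ is $t$-joined, some $u\in X_i(p)$ is adjacent to some $v\in X_i(q)$. But then $(p,u),(q,v)$ are adjacent and both have colour $i$, a contradiction.
This proves \ref{product}.~\bbox

Next we find the walls. They are thickened hyperplanes.

\begin{thm}\label{walls}
Let $d,L,M\ge 1$ be integers, and let $R=4(dLM)^2$. Then there are linear maps $g_1,\ldots,g_L:\mathbb{R}^d\rightarrow\mathbb{R}$ such that
\begin{itemize}
\item $|g_r(p)+g_r(q)|\le 1$ for every edge $pq$ of $B(d,R)$ and every $r\in[L]$; and
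\item for every vertex $p$ of $B(d,R)$, there are fewer than $2d$ values of $r\in [L]$ with $|g_r(p)|<M$.
\end{itemize}
\end{thm}
\Proof
Choose $w_1,\ldots,w_L\in[-1,1]^d$ independently and uniformly at random, and let $g_r(z)=\langle w_r,z\rangle/d$. Then $|g_r(z)|\le\|z\|$ for all $z$, and the first
bullet follows. Every vertex $p$ has a coordinate equal to $\pm R$; and by conditioning on the other coordinates of $w_r$, we see that
$|g_r(p)|<M$ with probability at most $dM/R$. There are at most $(3R)^d$ vertices, so the second bullet fails with probability at most
$$(3R)^dL^{2d}(dM/R)^{2d}=(3/4)^d<1.$$
This proves \ref{walls}.~\bbox

The last lemma gives the rule for resolving conflicts. Its third bullet concerns a walk in a forest that at the same time moves through a wall of thickness $M$.

\begin{thm}\label{blocking}
Let $h\ge 1$ be an integer and let $M=3^{h^2}$. There is a relation ``$a$ blocks $b$'' on the nonnegative integers with the following properties.
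\begin{itemize}
\item There do not exist $a,b$ (possibly equal) such that each blocks the other.
\item If $a\ge M>b$ then $a$ blocks $b$.
\item Let $F$ be a forest whose components all have fewer than $2^h$ vertices, and let $a(v)\in\{0,\ldots,M-1\}$ for each $v\in V(F)$.
Let $v_0,\ldots,v_k$ be a walk in $F$, and let $b_0,\ldots,b_k\in\{0,\ldots,M-1\}$, where $b_0=0$, $b_k=M-1$, and $|b_m-b_{m-1}|\le 1$ for $1\le m\le k$.
Then $a(v_m)$ blocks $b_m$ for some $m\in\{0,\ldots,k\}$.
\end{itemize}
\end{thm}
\Proof
For $0\le a<M$, arrange the ternary digits of $a$ in an $h\times h$ matrix; that is, write
$$a=\sum_{i,j\in[h]}a[i,j]\,3^{h(h-i)+(h-j)},$$
where each $a[i,j]\in\{0,1,2\}$. Thus for $0\le i\le h$, the numbers whose first $i$ rows are prescribed form an interval of integers.
Say that $a$ {\em blocks} $b$ if either $a\ge M>b$, or $a,b<M$ and there exists $i\in[h]$ such that
$$b[i,j]\equiv a[j,i]+1 \pmod 3\quad\mbox{ for all }j\in[h].$$
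In the second case we call $i$ a {\em witness}. The second bullet is clear. If $a,b$ block each other, then $a,b<M$; let $i$ be a witness that
$a$ blocks $b$, and $j$ a witness that $b$ blocks $a$. Then
$$b[i,j]\equiv a[j,i]+1\equiv b[i,j]+2\pmod 3,$$
which is impossible. So the first bullet holds.

For the third, suppose that there is no $m$ such that $a(v_m)$ blocks $b_m$. Say an interval $J\subseteq\{0,\ldots,k\}$ {\em crosses} a nonempty interval $I$ of integers if
$\{b_m:m\in J\}=I$. If $J$ crosses $I$, and $I'$ is a nonempty subinterval of $I$, then some subinterval of $J$ crosses $I'$. Indeed, since consecutive terms
differ by at most one, we may take a minimal subinterval of $J$ on which both the least and the greatest member of $I'$ occur.
\\
\\
(1) {\em For $0\le i\le h$ there is an interval $I_i$ consisting of all numbers in $\{0,\ldots,M-1\}$ with some prescribed first $i$ rows, an interval $J_i$ that crosses $I_i$,
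and a subtree $F_i$ of $F$ with fewer than $2^{h-i}$ vertices that contains $v_m$ for all $m\in J_i$.}
\\
\\
For $i=0$, take $I_0=\{0,\ldots,M-1\}$ and $J_0=\{0,\ldots,k\}$, and let $F_0$ be the component of $F$ containing the walk. Now let $i\ge 1$, and assume that
$I_{i-1},J_{i-1},F_{i-1}$ have been chosen. Since $F_{i-1}$ is a tree, it has a vertex $w$ such that every component of $F_{i-1}\setminus w$ has at most
$|F_{i-1}|/2<2^{h-i}$ vertices. Let $a=a(w)$, and let $I_i$ be the set of all $b\in I_{i-1}$ such that $b[i,j]\equiv a[j,i]+1\pmod 3$ for all $j\in[h]$. Choose
a subinterval $J_i$ of $J_{i-1}$ that crosses $I_i$. Since $a(w)$ blocks every member of $I_i$, it follows that $v_m\ne w$ for all $m\in J_i$. Hence the walk
$(v_m:m\in J_i)$ lies in one component of $F_{i-1}\setminus w$, and we take this component to be $F_i$. This proves (1).

\bigskip

But $J_h$ is nonempty, and $F_h$ has no vertices, a contradiction. This proves \ref{blocking}.~\bbox

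Now we put the lemmas together.

\begin{thm}\label{mainthm2}
There exists $C\ge 1$ such that for every integer $t\ge 2$, there is a triangle-free graph $G$ with $\chi(G)>t$ and $\log|G|\le Ct(\log t)^2$,
and a tournament $T$ on $V(G)$, such that $G[N^+(x)]$ is bipartite for every vertex $x$.
\end{thm}
\Proof
Let $s,L,n,h,H,\ell$ be as in \ref{sparse}. Let $d=t+1$ (so $s=2d$), let $M=3^{h^2}$, and take the relation of \ref{blocking}. Let $R$ and $g_1,\ldots,g_L$ be
as in \ref{walls}. Let $B=B(d,R)$ and $G=B\times H$.

By \ref{product}, $\chi(G)>t$. Every three vertices of $H$ induce a forest, since $s\ge 3$; so $H$ is triangle-free, and therefore so is $G$. We have $\log L=O(\log t)$ and
$\log n=O(t\log t)$. Hence $h=O(\log t)$, and $\log M$ and $\log R$ are both $O((\log t)^2)$. Since $|G|\le (3R)^dn$, it follows that $\log |G|=O(t(\log t)^2)$.

For vertices $x=(p,u)$ and $y=(q,v)$ of $G$, define
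$$\delta(x,y)=\left\lfloor |g_{\ell(u)}(q)|\right\rfloor.$$
(Thus $\delta(x,y)$ measures how far $y$ is from the middle of the wall of $x$.) Say that $x$ {\em forbids} $y$ if $\delta(y,x)$ blocks $\delta(x,y)$. By the first bullet of
\ref{blocking}, no two vertices forbid each other; so there is a tournament $T$ on $V(G)$ in which no vertex forbids any of its out-neighbours.

Fix a vertex $x=(p,u)$; we must show that $G[N^+(x)]$ is bipartite. Let $g=g_{\ell(u)}$, and call $\delta(x,y)$ the {\em depth} of $y$. By the first bullet of \ref{walls}, the depths of adjacent vertices of
$G$ differ by at most one. Let $Z=\{r\in[L]:|g_r(p)|<M\}$ and $F=H[\ell^{-1}(Z)]$. By \ref{walls}, $|Z|<s$, and so by \ref{sparse}, $F$ is a forest whose components all
have fewer than $2^h$ vertices. For $v\in V(H)$ let
$$a(v)=\left\lfloor|g_{\ell(v)}(p)|\right\rfloor.$$
Then $\delta(y,x)=a(v)$ for every vertex $y=(q,v)$ of $G$; and $v\in V(F)$ if and only if $a(v)<M$.
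\\
\\
(1) {\em If $(q,v)\in N^+(x)$ has depth $b<M$, then $a(v)$ does not block $b$, and $v\in V(F)$.}
\\
\\
The first assertion holds since $x$ does not forbid $(q,v)$. So $a(v)<M$ by the second bullet of \ref{blocking}, and hence $v\in V(F)$. This proves (1).
\\
\\
(2) {\em Every component of $G[N^+(x)]$ that contains a vertex of depth zero is bipartite.}
\\
\\
Let $K$ be such a component, and suppose that some vertex of $K$ has depth at least $M-1$. Take a shortest path $(q_0,v_0),\ldots,(q_k,v_k)$ of $K$ from a vertex of depth zero to
a vertex of depth at least $M-1$, and let $b_m$ be the depth of $(q_m,v_m)$. Then $b_0=0$, $b_k=M-1$, every $b_m$ is less than $M$, and consecutive terms differ by at most one.
By (1), $v_0,\ldots,v_k$ is a walk in $F$, and there is no $m$ such that $a(v_m)$ blocks $b_m$. This contradicts the third bullet of \ref{blocking}.

So every vertex of $K$ has depth less than $M$. By (1), the map $(q,v)\mapsto v$ is a homomorphism from $K$ to the forest $F$, and therefore $K$ is bipartite. This proves (2).
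\\
\\
(3) {\em Every component of $G[N^+(x)]$ that contains no vertex of depth zero is bipartite.}
\\
\\
Let $(q,v),(q',v')$ be adjacent vertices of such a component. Then $|g(q)|,|g(q')|\ge 1$ and $|g(q)+g(q')|\le 1$, and so $g(q),g(q')$ have opposite signs.
Thus the sign of $g$ gives a proper $2$-colouring. This proves (3).

\bigskip

By (2) and (3), $G[N^+(x)]$ is bipartite. This proves \ref{mainthm2}.~\bbox

\noindent{\bf Proof of \ref{mainthm}.}\ \
By choosing $c$ small we may assume that $N$ is large, since for bounded $N$ an edgeless graph will do. Let
$$t=\left\lfloor \frac{\log N}{C(\log\log N)^2}\right\rfloor,$$
and let $G,T$ be as in \ref{mainthm2}. Since $2\le t\le\log N$, we have $|G|\le N$. Add $N-|G|$ new vertices, isolated in $G$. In $T$, make each of them an out-neighbour of every
old vertex, and direct the edges between new vertices arbitrarily. Every out-neighbourhood still induces a bipartite graph. This proves \ref{mainthm}.~\bbox

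\section{Variations}

One of the two factors $\log\log N$ in \ref{mainthm} comes from the thickness of the walls in \ref{blocking}. If we allow the out-neighbourhoods a third colour, then thin walls
suffice, and we obtain:

\begin{thm}\label{three}
There exists $c>0$ such that for every integer $N\ge 4$, there is an $N$-vertex triangle-free graph $G$ with $\chi(G)\ge c\log N/\log\log N$,
and a tournament on $V(G)$, such that $\chi(G[N^+(v)])\le 3$ for every vertex $v$.
\end{thm}
\Proof
Construct $G$ and $T$ as in the proof of \ref{mainthm2}, except that now $M=2$, and ``$a$ blocks $b$'' means just that $a\ge M>b$. As before, $G$ is triangle-free and
$\chi(G)>t$; but now $\log R=O(\log t)$, and so $\log|G|=O(t\log t)$.

Fix a vertex $x$, and define $g$, $F$ and depth as before. Statement (1) of that proof still holds. Partition $V(F)$ into two stable sets $A,A'$. Give $(q,v)\in N^+(x)$ colour $3$ if $v\in A$; otherwise
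give it colour $1$ if $g(q)>0$, and colour $2$ if $g(q)\le 0$. The vertices of colour $3$ form a stable set. Suppose that $(q,v),(q',v')$ are adjacent, and both have colour $1$ or both have colour $2$. Then
$$|g(q)|+|g(q')|=|g(q)+g(q')|\le 1,$$
so both have depth less than $M$. Hence $v,v'\in V(F)\setminus A=A'$, which is impossible since $v,v'$ are adjacent. Thus the colouring is proper.
Finally, take $t$ to be the integer part of a small constant times $\log N/\log\log N$, and add isolated vertices as in the proof of \ref{mainthm}. This proves \ref{three}.~\bbox

The {\em chromatic number} of a tournament is the least number of transitive subtournaments that cover its vertex set. Harutyunyan, Le, Thomass\'e and Wu~\cite{HLTW}
asked about the version of \ref{SSconj} in which $G$ is replaced by a second tournament. That version was also disproved in~\cite{girao}, and the reduction used there
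transfers our bound to it.

\begin{thm}\label{two}
There exists $c>0$ such that for every integer $N\ge 4$, there are tournaments $T',T$ on the same set of $N$ vertices, such that $\chi(T')\ge c\log N/(\log\log N)^2$, and every
out-neighbourhood of $T$ induces a subtournament of $T'$ with chromatic number at most two.
\end{thm}
\Proof
Let $G,T$ be as in \ref{mainthm}, and order $V(G)$ linearly. In $T'$, direct each pair backwards if it is an edge of $G$, and forwards otherwise. Stable sets of $G$ are
transitive in $T'$, which gives the second assertion.

Now let $T'[X]$ be transitive. If $x<y<z$ belong to $X$, and $xy,yz\in E(G)$, then $xz\notin E(G)$ since $G$ is triangle-free, and so $x,y,z$ form a cyclic triangle of $T'$, a contradiction. Hence the vertices of $G[X]$ with an earlier neighbour in $X$ form a stable set, and so do the others. Thus $G[X]$ is bipartite, and it follows that $\chi(T')\ge\chi(G)/2$.
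This proves \ref{two}.~\bbox

In both \ref{three} and \ref{two}, the greedy argument of the introduction gives an upper bound of $O(\log N)$.

Could some refinement of the construction disprove \ref{Gconj}? There is an obstacle. Suppose that every out-neighbourhood of $T$ induces a bipartite subgraph of $G$, and let $Q$ be an odd cycle of $G$.
No out-neighbourhood includes $V(Q)$, so the sets $\{v\}\cup N^+(v)$ with $v\in V(Q)$ cover $V(G)$, and therefore $\chi(G)\le 3|Q|$. Thus a counterexample to \ref{Gconj} would give
$N$-vertex graphs, for infinitely many $N$, in which the chromatic number and the length of a shortest odd cycle are both at least a constant times $\log N$. We do not know whether such graphs exist, even with no tournament present.

\end{document}
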